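\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ex}{ex}

\newtheorem{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Moduli spaces of rank 2 instanton sheaves of charge five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible components of the moduli space $\LL(n)$ of rank 2 instanton sheaves on $\p3$ for $n\le6$. The spaces $\LL(5)$ and $\LL(6)$ are connected, with 8 and 17 components respectively. In some components the general sheaf is singular along a reducible or a nonreduced curve. The proof rests on a study of rank 0 instanton sheaves as pairs of commuting pencils of matrices.
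\end{abstract}

\maketitle

\section{Introduction}

A rank 2 \emph{instanton sheaf of charge $n$} on the complex projective space $\p3$ is a torsion free sheaf $E$ which is the cohomology of a monad
\begin{equation}\label{monad}
0\to n\cdot\OO(-1)\overset{\alpha}{\longrightarrow}(2n+2)\cdot\OO\overset{\beta}{\longrightarrow}n\cdot\OO(1)\to0 .
\end{equation}
The locally free ones are the classical instanton bundles, with moduli space $\II(n)$. Jardim, Maican and Tikhomirov \cite{JMaT} showed that all instanton sheaves of charge $n\ge1$ are stable, and so have a quasi-projective moduli space $\LL(n)\supset\II(n)$. Their main theorem states that $\LL(3)$ and $\LL(4)$ are connected, with two and four irreducible components respectively.

Apart from the closure of $\II(n)$, these components belong to the series that Jardim, Markushevich and Tikhomirov \cite{JMT} attached to smooth complete intersection curves. Section 3 of the arXiv version of \cite{JMaT} asks whether this series accounts for all components in every charge. We settle the next two charges, where it does not.

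\begin{mthm}\label{m1}~
\begin{itemize}
\item[(i)] $\LL(5)$ is connected and has exactly eight irreducible components: four of dimension $37$, and one of each of the dimensions $38$, $39$, $40$, $45$.
\item[(ii)] $\LL(6)$ is connected and has exactly seventeen irreducible components: seven of dimension $45$, two of dimension $46$, three of dimension $47$, two of dimension $48$, and one of each of the dimensions $52$, $53$, $60$.
\end{itemize}
\end{mthm}

The components come from the sixteen irreducible families of curves $C$ in Table \ref{table}. On each curve we take a line bundle $L$ with $h^0(L)=h^1(L)=0$. When a line or a conic is attached to a plane curve, $L$ is required to have degree $0$ on the line or conic.

\begin{table}[h]
\begin{tabular}{l|c|c}
curve $C$ & degree $d$ & excess\\ \hline
smooth plane curve & $3,4,5,6$ & $0,3,8,15$\\
smooth nonplanar curve of genus $1$ & $4,5,6$ & $0$\\
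smooth curve of genus $2$ & $5,6$ & $1$\\
smooth curve of genus $3$ & $6$ & $2$\\
smooth curve of genus $4$ & $6$ & $3$\\
plane curve with a line attached at one point & $5,6$ & $2,7$\\
plane quartic with a conic attached at one point & $6$ & $2$\\
two disjoint plane cubics & $6$ & $0$\\
double structure of genus $1$ on a smooth plane cubic & $6$ & $0$
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

\begin{mthm}\label{m2}
For $n\le6$, the components of $\LL(n)$ whose general point is not locally free correspond bijectively to the families in Table \ref{table} with $d\le n$. The general point is the kernel of an epimorphism $F\to L(2)$, where $F$ is a possibly trivial instanton bundle of charge $n-d$. The component is generically smooth, and its dimension is $8n-3$ plus the excess.
\end{mthm}

The method of \cite{JMaT} is to classify the sheaves $E^{\vee\vee}/E$ up to S-equivalence. This is too coarse from charge 5 on. For instance, on a plane quartic with a line attached, degrees $0$ and $-1$ on the line give the same S-equivalence classes, but only degree $0$ gives a component of $\LL(5)$. We therefore work with the stack of these sheaves, in its matrix description \cite{FJ,HL}.

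We claim no novelty for the mere existence of components attached to smooth curves. Those of complete intersections are due to \cite{JMT}, whose tangent space computation we adapt, and, as we recall, elliptic quintics appear in the published version of \cite{JMaT}. Our contribution is the completeness of the list, the components attached to singular curves, and connectedness.

We use that $\II(c)$ is smooth and irreducible of dimension $8c-3$ for $1\le c\le5$; see \cite{CTT} and the references there. Tikhomirov's result that $\II(6)$ is irreducible of dimension 45 \cite{T} enters only in passing from Main Theorem \ref{m2} to Main Theorem \ref{m1}(ii). We do not decide whether $\LL(n)$ is connected for every $n$. Proposition \ref{tame} proves this for an explicit open subset, in all charges.

\section{Instanton sheaves and their double duals}\label{dd}

A \emph{curve} is a locally Cohen--Macaulay subscheme of $\p3$ of pure dimension 1, and $g=1-\chi(\OO)$ is its genus. A nonplanar curve of degree $k$ has $g\le(k-2)(k-3)/2$ \cite{H94}. A nonzero section of $\omega_C(-t)$ gives an injection $\OO_D\to\omega_D(-t)$ for some subcurve $D$, so
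\begin{equation}\label{special}
H^1(\OO_C(t))\ne0\ \Longrightarrow\ 2g(D)-2\ge t\deg D\ \text{ for some subcurve } D\subset C .
\end{equation}

Let $E$ be a non locally free instanton sheaf of charge $n$. By \cite{GJ}, $F=E^{\vee\vee}$ is an instanton bundle of some charge $c\ge0$, and $Q=F/E$ is a \emph{rank 0 instanton} of degree $d=n-c$. This means that $Q$ is a one-dimensional sheaf of multiplicity $d$ with $H^\bullet(Q(-2))=0$. Conversely, the kernel of an epimorphism from an instanton sheaf onto a rank 0 instanton is an instanton sheaf. Since $E$ is stable, $\ext^1(E,E)-\ext^2(E,E)=8n-3$, and likewise for bundles. Hence
\begin{equation}\label{low}
\text{every component of $\LL(n)$ has dimension at least } 8n-3 .
\end{equation}

Choose coordinates $x,y,z,w$ such that the line $z=w=0$ misses the support of $Q$. Projection from this line pushes $Q(-1)$ forward to $d\cdot\OO_{\p1}$, and $x,y$ act by commuting $d\times d$ matrices $A,B$ of linear forms in $z,w$. This is an equivalence between such sheaves and such pairs. In particular, rank 0 instantons form an abelian category of finite length, and $Q$ has a Koszul resolution
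\begin{equation}\label{res}
0\to d\cdot\OO(-1)\to2d\cdot\OO\to d\cdot\OO(1)\to Q\to0 .
\end{equation}
Transposing the pair dualizes the sheaf. The pair $(A,0)$ gives the projection $Q_0$ of $Q$ from the point $(0:1:0:0)$ to the plane $y=0$.

We write $C$ for the curve defined by the annihilator of $Q$. We call $Q$ \emph{generically cyclic} if it is isomorphic to $\OO_C$ at the generic points of $C$.

\begin{lemma}\label{basic}
Let $\varphi:F\to Q$ be an epimorphism from an instanton bundle of charge $c$ onto a rank 0 instanton. Then $Q$ is generically cyclic and $h^1(F\otimes Q)\le h^1(\OO_C)$. If $c\le2$, then $H^1(F\otimes Q)=0$.
\end{lemma}

\begin{proof}
Suppose $Q$ needs two generators along an integral curve. On its normalization, the pullback of $Q$ modulo torsion equals that of $F$, so it has degree 0. This is impossible, as $Q(-1)$ is globally generated.

Since $F\simeq F^\vee$, the map $\varphi$ gives a complex
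$\OO_C\to F\otimes Q\to(Q\otimes Q)/\mathrm{torsion}$,
which is a short exact sequence at the generic points of $C$. As $Q\otimes Q$ is a quotient of $d\cdot Q(1)$, it has no $H^1$, and the inequality follows. The last claim follows from \eqref{res}, because $H^2(F)=H^3(F(-1))=0$, and $H^1(F(1))=0$ for $c\le2$ \cite{H78}.
\end{proof}

Let $\ZZ(d)$ be the stack of generically cyclic rank 0 instantons of degree $d$; it is open in the stack of all rank 0 instantons. Dimensions of families of one-dimensional sheaves are always stack dimensions, so automorphisms are subtracted. The \emph{excess} of an irreducible family $\XX\subset\ZZ(d)$ is
$$\ex(\XX):=\dim\XX-4d .$$
Line bundles on a $k$-dimensional family of curves of genus $g$ form a family of dimension $k+g-1$. This gives the last column of Table \ref{table}.

We call a component $\XX$ \emph{redundant} if its general member has only finitely many rank 0 instanton subsheaves, and one of them lies on a component of some $\ZZ(d')$, $d'<d$, of larger excess.

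\begin{proposition}\label{reduction}
Let $Z$ be a component of $\LL(n)$, $n\le6$, whose general point is not locally free. There is a nonredundant component $\XX$ of some $\ZZ(d)$, with $\ex(\XX)\ge0$, such that $Z$ is the closure of the family of kernels of epimorphisms $F\to Q$, with $F$ general of charge $n-d$ and $Q$ general in $\XX$. Moreover, $\dim Z=8n-3+\ex(\XX)$.
\end{proposition}

\begin{proof}
Let $E=\ker(F\to Q)$ be general in $Z$. We first show that $H^1(F\otimes Q)=0$. By Lemma \ref{basic} and \eqref{special}, this can fail only if $c=d=3$ and $C$ lies in a plane $H$, and then $h^1(F\otimes Q)=1$.

Fix $F$ of charge 3. For general $H$, the restriction $F_H$ is stable by Barth's theorem \cite{B}, so $h^1(F_H)=1$. Every line $\ell\subset H$ then has $h^1(F_\ell)\le1$, whence $H^1(F_\ell(1))=0$. Thus every nonzero linear form on $H$ maps $H^1(F_H)\simeq\C$ onto $H^1(F_H(1))$. This forces $H^1(F_H(1))=0$, and so $H^1(F\otimes Q)=0$ for all $Q$ on $H$.

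If $H$ is any plane containing a nonjumping line, the vanishing holds for general $Q$ on $H$: take $\bigoplus\OO_{\ell_i}(1)$ for three nonjumping lines. The remaining planes have codimension at least 2, since otherwise every line would lie in one of them. So the vanishing fails in codimension at least 2 in the irreducible 12-dimensional family of planar $Q$. The corresponding sheaves $E$ depend on at most $21+10+13=44$ parameters, contradicting \eqref{low}.

Where $H^1(F\otimes Q)=0$, the spaces $\Hom(F,Q)$ form a vector bundle of rank $4d$, and $E$ determines the triple $(F,Q,\varphi)$. So $Z$ arises from a component $\XX$ as stated, and $\dim Z=8c-3+\dim\XX+4d$, also for $c=0$. By \eqref{low}, $\ex(\XX)\ge0$.

Suppose $\XX$ is redundant, with $Q'\subset Q$ lying on $\XX'\subset\ZZ(d')$. The preimage $E'\subset F$ of $Q'$ is an instanton sheaf of charge $n'=n-d'\ge1$. By \eqref{monad}, $\Hom(E',Q')$ is the middle cohomology of
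$$n'\cdot H^0(Q'(-1))\hookrightarrow(2n'+2)\cdot H^0(Q')\to n'\cdot H^0(Q'(1)).$$
In families, it is therefore the kernel of a map of vector bundles whose ranks differ by $4d'$. By \eqref{low} for $E'$, the epimorphism $E'\to Q'$ moves in a family of dimension at least
$$8n'-3+\dim\XX'+4d'=8n-3+\ex(\XX').$$
Taking kernels maps this family to $\LL(n)$, with finite fibre over $E$. Hence the dimension of $\LL(n)$ at $E$ exceeds $\dim Z$, a contradiction.
\end{proof}

The following variant of the computation in \cite{JMT} will provide the converse.

\begin{proposition}\label{tangent}
Let $E=\ker(F\twoheadrightarrow Q)$, where $Q=L(2)$ for a line bundle $L$ on a local complete intersection curve $C$. If $\Ext^2(F,F)$, $H^1(F\otimes Q)$ and $H^1(L^2)$ vanish, then
$$\ext^1(E,E)\le8c-3+4d+h^0(N_C)+g(C)-1 .$$
\end{proposition}

\begin{proof}
We have $\Hom(E,F)=\Hom(F,F)$ and an exact sequence
$$0\to\Ext^1(F,F)\to\Ext^1(E,F)\to H^0(\mathcal Ext^2(Q,F)).$$
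The kernel of $F|_C\to Q$ is $Q^{-1}$. So the kernel of $\mathcal Ext^2(Q,F)\to\mathcal Ext^2(Q,Q)$ is $\omega_C\otimes L^{-2}$, which has no sections. A class in $\Ext^1(E,F)$ coming from $\Ext^1(E,E)$ dies in $\Ext^1(E,Q)$, and therefore lies in $\Ext^1(F,F)$. Thus
$$\ext^1(E,E)\le\hom(E,Q)+1-\hom(F,F)+\ext^1(F,F)=\hom(E,Q)+8c-3 .$$
Finally, $\hom(E,Q)\le4d+\ext^1(Q,Q)-\hom(Q,Q)=4d+h^0(N_C)+g(C)-1$.
\end{proof}

\section{Moduli of rank 0 instanton sheaves}\label{rk0}

\begin{theorem}\label{class}
For $d\le6$, every nonredundant component $\XX$ of $\ZZ(d)$ with $\ex(\XX)\ge0$ is the closure of one of the families $\{L(2)\}$ of Table \ref{table}.
\end{theorem}

Throughout this section, $Q$ is a general member of such a component. The three subsections treat the three possibilities for its support $C$.

\subsection{Supports containing a plane curve of degree at least 4}

Let the plane be $H=\{y=0\}$. Then $B$ has generic rank $r\le d-4\le2$. If $r=0$, then $A$ is unconstrained, and $\XX$ is the family of line bundles on plane curves.

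Let $r\ge1$ and $m=d-r$. On $\p1$, write $B=ip$, where $i:\VV\to d\cdot\OO$ is a subbundle of rank $r$ and $p:d\cdot\OO\to\VV(1)$ has a cokernel $T$ of finite length. We have $\deg\VV\le0$ and $\deg(\operatorname{im}p)\ge0$. If the second degree is zero, then $B$ has constant kernel. So, up to transposition, there are two cases:
\begin{enumerate}
\item $\VV=r\cdot\OO$;
\item $d=6$, $\VV=\OO\oplus\OO(-1)$ and $T=0$.
\end{enumerate}

The matrices $A,B$ induce commuting maps $a,b:\VV\to\VV(1)$, with $Ai=ia$, $pA=ap$ and $b=pi$. These define a sheaf on a curve $R$. For $r=1$ the pairs $(a,b)$ form $\C^4$, and $R$ is a line. For $r=2$ the traceless parts of $a$ and $b$ are proportional. They are thus $f_1h$ and $f_2h$, with $h:\VV\to\VV(k)$ and forms $f_1,f_2$ of degree $1-k$. The variety of pairs therefore has the following components:
\begin{itemize}
\item $\PP_1$, of dimension 11, where the general $R$ is a smooth conic;
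\item $\PP_0$, of dimension 10, where the general $R$ is a pair of skew lines;
\item in case (2) only, $\PP_{-1}$, of dimension 10, where $h$ is nilpotent with kernel $\OO$ and the general $R$ is a double line.
\end{itemize}

\smallskip\noindent\emph{Case (1).} Write
$$A=\begin{pmatrix}a&u\\0&A'\end{pmatrix},\qquad B=\begin{pmatrix}b&v\\0&0\end{pmatrix},\qquad p=(b\ \ v).$$
Besides $[a,b]=0$, commutation amounts to the $3rm$ equations $av=bu+vA'$. So a component $\Sigma$ of the solution space that lies over a component $\PP$ of the variety of pairs has
$$\dim\Sigma\ge\dim\PP+m(2d-r).$$

The quotient $T$ of $\coker b$ is $a$-invariant; let $t$ be its length. Fix $(a,b,T)$. Then $v$ varies in an open subset of $m\cdot H^0(\operatorname{im}p)$, of dimension $m(2r-t)$. The bundle $\ker p$ has nonpositive summands and degree at least $-2$, so $H^1((\ker p)(1))=0$. Hence $(u,A')$ varies in an affine space of dimension $m(2d-3r+t)$. The fibre over $(a,b,T)$ is thus irreducible of dimension $m(2d-r)$. It follows that the triples $(a,b,T)$ coming from $\Sigma$ depend on at least $\dim\PP$ parameters, for every $\PP$ containing their pairs $(a,b)$.

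\smallskip\noindent\emph{Claim.} $\Sigma$ dominates a component of the variety of pairs.

It suffices to exclude the pairs admitting infinitely many $T$. For $r=1$ they have $b=0$, and give $3<4$ parameters. Let $r=2$.

If $\det b\ne0$, then at some point of $\p1$ the map $b$ vanishes and $a$ is scalar. This gives $8+1<10$ parameters.

If $b=0$, then $(a,b)\in\PP_1$. For $t=1$ there are 9 parameters. For $t=2$, the quotient $T$ consists of two distinct points, or is cyclic at one point, or is a whole fibre. It has $4$, $3$, $1$ parameters respectively, and imposes at least $2$, $1$, $0$ conditions on $a\in\C^8$. The total is at most $10<11$.

The pairs with $b$ of rank 1 depend on 8 parameters. For $t=1$, $T$ adds at most one. For $t=2$, it is determined by the two-dimensional subspace $H^0(\operatorname{im}p)\subset\C^4$, which contains the columns of $b$, so it varies in a subset of a $\p2$. This suffices in $\PP_1$. Outside $\PP_1$ we have $b=f_2h'$ and $a=\lambda+f_1h'$, with $h'$ constant of rank 1 and $f_1,f_2$ independent. At the zero of $f_2$, the map $a$ is not scalar, while the fibre of a general $T$ in this $\p2$ is a general quotient of $\C^2$. So the general $T$ is not invariant, and there are at most $9<10$ parameters. This proves the Claim.

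\smallskip
Thus $R$ is a line, a smooth conic or two skew lines, transverse to $H$, and $T$ corresponds to a subset of $R\cap H$. Take a smooth curve $P\subset H$ of degree $m$ passing through exactly the other points of $R\cap H$. The irreducible fibre over $(a,b,T)$ contains line bundles on the nodal curve $P\cup R$, namely extensions of an instanton on $P$ by an instanton on $R$. By openness, $Q$ or its dual has this form.

\smallskip\noindent\emph{Case (2).} All embeddings $i$ are equivalent under $GL_6$, with cokernel $\mathcal G=3\cdot\OO\oplus\OO(1)$. Likewise $\ker p=3\cdot\OO\oplus\OO(-1)$. Fix a commuting pair $(a,b)$. Since $\Ext^1(\mathcal G,\VV(1))=0$, the maps $p$ with $pi=b$ form an affine space of constant dimension. For surjective $p$, so do the matrices $A$ with $Ai=ia$ and $pA=ap$, since $\Ext^1(\mathcal G,(\ker p)(1))=0$. Hence there is at most one family over each $\PP_k$, and the relative dimension is independent of $k$.

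The families over $\PP_1$ and $\PP_0$ contain line bundles $L(2)$ on curves $P\cup R$ with two nodes. Indeed, take $L$ general of degree 3 on the quartic $P$, and of degree $0$ on the conic, respectively of degrees $0,-1$ on the lines. So their general members have this form, and their dimensions are 26 and 25.

The family over $\PP_{-1}$ therefore has excess at most 1. Its general member has a quotient $\OO_\ell(1)$, where $\ell=R_{\rm red}\not\subset H$, given by $\VV(1)\to\OO$. The kernel has degree 5 and its support contains a plane quartic. By case (1) with $r=1$, the kernel lies in a family of dimension 22, of excess 2. The generic stalks of $Q$ have finitely many submodules, so this family, if it is a component, is redundant.

\smallskip\noindent\emph{Conclusion.} We are left with line bundles on nodal curves $P\cup R$. Their excess is that of the plane curves $P$, minus the number of components of $R$.

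Curves with two nodes depend on 23 parameters, while the Hilbert scheme has dimension at least $\chi(N_C)=24$ at them. Line bundles extend to deformations of a curve, so these families are not components.

Suppose there is at most one node. If some component of $R$ carries a rank 0 instanton quotient of $Q$, then the kernel has larger excess and $\XX$ is redundant. Otherwise $R$ is irreducible, meets $P$ once, and carries an instanton subsheaf of $Q$. That is, $L$ has degree 0 on $R$, as in Table \ref{table}.

\subsection{Reduced supports}

Assume that $C$ is reduced and contains no plane curve of degree at least 4. By \eqref{special} and the genus bound, $H^1(\OO_C(2))=0$. For the same reason, $H^1(\OO_C(1))\ne0$ is possible only if $d=6$, $g\ge4$ and $\OO_C$ embeds in $\omega_C(-1)$. If $g\ge5$, then $h^0(\OO_C(2))\le8$, so $C$ lies on two quadrics. These share a plane, and $C$ contains a plane quintic, which is excluded. Therefore
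\begin{equation}\label{alt}
H^1(\OO_C(1))=0,\qquad\text{or}\qquad d=6,\ g=4,\ \OO_C(1)\simeq\omega_C .
\end{equation}
In both cases $k:=d+g-1\le9$.

\begin{lemma}\label{smooth}
$Q$ deforms to a line bundle on a smooth curve.
\end{lemma}

\begin{proof}
A general section $\OO_C\to Q(-1)$ is injective with cokernel of length $k$. Dualizing gives an epimorphism $\omega_C\to T$, with $T$ of length $k$ and kernel $\mathcal Hom(Q(-1),\omega_C)$. Duality preserves flat families of Cohen--Macaulay sheaves, so it suffices to deform $(C,\omega_C\to T)$ so that the curve becomes smooth.

Choose $\mathbb A^3\subset\p3$ containing the generic and singular points of $C$ and the support of $T$. On it, $\omega_C$ is the cokernel of an $s\times(s+1)$ Hilbert--Burch matrix $M$. The variety of commuting triples of $k\times k$ matrices is irreducible for $k\le10$ \cite{S}. Hence so is the Quot scheme of length $k$ quotients of $s\cdot\OO_{\mathbb A^3}$; see \cite{JS}. So $s\cdot\OO\to T$ deforms over $\C[[\tau]]$ to a quotient $\mathbf T$ whose generic fibre consists of $k$ distinct points.

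By flatness, the columns of $M$ lift to the kernel of $s\cdot\OO\to\mathbf T$. Any lift defines a flat formal deformation of $C\cap\mathbb A^3$ whose dualizing sheaf maps onto $\mathbf T$. The lifts are Zariski dense among the matrices over $\C((\tau))$ with columns in that kernel. A general such matrix drops rank along a smooth curve. Away from the $k$ points this is Bertini's theorem, and at each of them the curve is cut out by two general elements of the maximal ideal.

Since $C$ is smooth outside $\mathbb A^3$, this formal smoothing glues with the trivial deformation of the smooth locus. By \eqref{alt}, $\OO_C(1)$ lifts together with its sections; in the second case lift it as the relative dualizing sheaf. We obtain a formal deformation inside $\p3$, which is algebraizable by Grothendieck's existence theorem.
\end{proof}

So $Q$ is itself a line bundle on a smooth curve, and $\ex(\XX)=\sum(g_i-1)$, summed over the connected components. Smooth connected nonspecial curves of given degree and genus form an irreducible family of dimension $4d$, and so do canonical sextics. The disconnected possibilities with $\ex(\XX)\ge0$ are two plane cubics, and a quintic of genus 2 together with a line. The latter is redundant. All other possibilities are in Table \ref{table}.

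\subsection{Nonreduced supports}

Assume that $C$ is nonreduced and contains no plane curve of degree at least 4. Let $Y=C_{\rm red}$ have degree $e$. Denote its components by $Y_i$, their degrees by $e_i$ and their multiplicities in $C$ by $m_i$. Take general coordinates, let $Y_0$ be the plane projection of $Y$, and let $\delta(Y_0)$ be the sum of the $\delta$-invariants of $Y_0$. Write $\dim\{Y\}$ for the dimension of the family of curves $Y$ arising from $\XX$, and put
$$\sigma:=\dim\{Y\}-\#\{\text{apparent double points of }Y\}.$$

\begin{lemma}\label{sigma}
Unless $Y$ consists of five concurrent lines, $\sigma\le4e-\delta(Y_0)+\eta$, where $\eta=1$ if $Y$ has a point of multiplicity 4, and $\eta=0$ otherwise.
\end{lemma}

\begin{proof}
We factor the normalization of $Y$ through a curve $Y'$. By \eqref{special}, $H^1(\OO_Y(1))=0$, and hence $H^1(\OO_{Y'}(1))=0$. So the maps $Y'\to\p3$ depend on $4e+3-3g(Y')$ parameters. If $Y'$ is the normalization, adding its $3g(Y')-3$ moduli gives $4e$. A gluing which raises the genus by $j$ and has $j'$ moduli lowers this count by $3j-j'$.

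Let $p$ be a singular point of $Y$ of multiplicity $\mu\le4$, and let $\delta_p$ be the $\delta$-invariant of its image in $Y_0$. Suppose all branches at $p$ are smooth. Then $\delta_p$ is the sum of their pairwise intersection lengths, so some branch meets the others with total length $j\ge2\delta_p/\mu$. Glue the others to it along these intersections. This raises the genus by $j$ and has $j+1$ moduli. The count drops by $2j-1$, which is at least $\delta_p$ for $\mu\le3$, and at least $\delta_p-1$ for $\mu=4$.

Otherwise exactly one branch is singular, and it is an ordinary cusp of a cubic or quartic component. Contract the scheme of length $\mu$ over $p$ in the normalization to a reduced point. The count drops by $2(\mu-1)$. Here $\delta_p=1$ for $\mu=2$, and $\delta_p\le4$ for $\mu=3$. For $\mu=4$ we have a plane cubic and two lines outside its plane, so $\delta_p=6$.

There is at most one point of multiplicity 4, and summing over $p$ gives the result.
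\end{proof}

We say that $C$ is \emph{curvilinear} if it has embedding dimension at most 2 outside a finite set.

\begin{lemma}\label{bound}
We have
$$\dim\XX\le\tfrac12d(d-3)+2(d-e)+\sigma-\gamma,$$
where $\gamma$ is the sum of the following terms:
\begin{itemize}
\item[(a)] $m_im_j-1$ for each apparent double point of $Y_i$ with $Y_j$ (possibly $i=j$);
\item[(b)] $\sum(m_i-1)(e_i-1)$;
\item[(c)] $1$, if a line of multiplicity at least 3 meets another component, or if $C$ is curvilinear and $Q_0$ is not cyclic at the image of a singular point of $Y$.
\end{itemize}
The term (c) may be replaced by $2$ if $C$ consists of a fourfold line and a smooth conic meeting it in two points.
\end{lemma}

Note that $Q_0$ is never cyclic at the image of a nonplanar singularity of $Y$.

\begin{proof}
We count $Y$, then $Q_0$, then $B$. Let $\NN$ be the subbundle of $\mathcal End(d\cdot\OO_{\p1})$ whose generic fibre is the radical of the centralizer of $A$. Its summands have nonpositive degree, so
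\begin{equation}\label{h}
h^0(\NN(1))\le\operatorname{rk}\NN+h^0(\NN)\le2\operatorname{rk}\NN .
\end{equation}
In all cases below, the Jordan blocks of $A$ belonging to one eigenvalue have distinct sizes. So two matrices $B$ with the same $A$ and $Y$ differ by a section of $\NN(1)$.

\smallskip\noindent\emph{Step 1: $C$ curvilinear.} Then $Q_0$ is generically cyclic on the plane curve $C_0=\sum m_iY_{i,0}$, and $\operatorname{rk}\NN=d-e$.

Let $G$ be a sufficiently positive twist of a pure generically cyclic sheaf on $C_0$. As in \cite[Appendix B]{PT}, dualizing a general section of $G$ gives a finite subscheme $\Gamma\subset C_0$, which determines the sheaf and the section. Its length is $\chi(G)+d(d-3)/2$. Subschemes of the plane of length $l$ supported at a given point depend on $l-1$ parameters \cite{Br}. Hence $\Gamma$ depends on at most $\operatorname{length}\Gamma$ parameters, and $G$ on at most $d(d-3)/2$. This bound drops by 1 for each singular point of $Y_0$ at which $G$ is not cyclic.

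For $Q_0$, it drops by $m_im_j$ at an apparent double point. Indeed, the two preimages form a general pair of points, with skew tangent lines. So $Q$ is invertible at both, and the secant is not tangent to $C$. Locally $Q_0=\OO/(f)\oplus\OO/(f')$, and $\Gamma$ is the fixed scheme $f=f'=0$, of length $m_im_j$. With \eqref{h}, this proves the inequality with the term (a) and the second alternative of (c).

The centralizer of $A$ is commutative, so the sections of $\NN$ are endomorphisms of $Q$. The sum of their images is a rank 0 instanton with at most $\sum(m_i-1)$ simple factors. Since $Q$ is generically cyclic, $\hom(Q,S)\le1$ for each simple $S$. Thus $h^0(\NN)\le\sum(m_i-1)$, and \eqref{h} gives (b).

Now let $\ell$ be a line of multiplicity $m\ge3$; the term (b) is then zero. The largest subsheaf and the largest pure quotient of $Q$ supported on $\ell$ are filtered by line bundles on $\ell$. Let their degrees, from top to bottom, be $a_0,\dots,a_{m-1}$ and $b_0,\dots,b_{m-1}$ respectively. As $H^\bullet(Q(-2))=0$, we have $a_{m-1}\le1\le b_0$. If $Q_0$ is cyclic at $\nu$ of the points where $\ell$ meets other components, then $b_i\ge a_i+\nu$ for all $i$. A section of $\NN(t)$ supported on $\ell$ and of rank $m-1$ gives $b_i\le a_{i+1}+t$. Summing over $i$, such a section forces
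\begin{equation}\label{nu}
(m-2)\nu\le(m-1)t .
\end{equation}

If $\NN$ is trivial, such a section exists with $t=0$: evaluate $A$ at a general point of $\p1$, and take its nilpotent part on the generalized eigenspace belonging to $\ell$. So either $\NN$ is nontrivial and \eqref{h} improves by 1, or $\nu=0$. This proves (c).

For a fourfold line and a conic meeting it twice, the cases $\nu=0,1$ therefore give a gain of 2. If $\nu=2$, then \eqref{nu} fails for $t=1$. All sections of $\NN(1)$ then lie in a subbundle of rank 2, so $h^0(\NN(1))\le4$, and we gain 2 again.

\smallskip\noindent\emph{Step 2: $C$ not curvilinear.} Then $C$ contains the first infinitesimal neighbourhood of some component. As $C$ contains no plane quartic, this component is a line $\ell$, and $\ell$ is not coplanar with a conic in $Y$. Let $m\ge3$ be its multiplicity, and let $\lambda$ be the Jordan type of $A$ along $\ell$.

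The transverse ideal of $C$ has colength $m\le6$. The number of parts of $\lambda$ is the order of this ideal, and $\lambda_1$ is the least power of the maximal ideal that it contains. So $\lambda$ is one of
$$(m-1,1),\qquad(3,2),\qquad(4,2),\qquad(3,2,1).$$
Put $\kappa=\sum(i-1)\lambda_i$, and let $\lambda$ have $t+1$ parts. The centralizer of a nilpotent matrix of type $\lambda$ has dimension $m+2\kappa$. So $\operatorname{rk}\NN$ is larger than in Step 1 by $2\kappa-t$.

The largest subsheaf of $Q_0$ on the image of $\ell$ is a vector bundle on $\p1$ with a nilpotent $\OO(1)$-valued endomorphism $\theta$ of generic type $\lambda$. We count these as is usual for the global nilpotent cone, cf.\ \cite{CL}. The flag of kernels of the powers of $\theta$ defines a parabolic bundle $\mathfrak p$ with nilradical $\mathfrak n$, and $\deg\mathfrak p=\deg\mathfrak n$. The map $\operatorname{ad}\theta:\mathfrak p\to\mathfrak n(1)$ is generically onto. So the flagged objects are unobstructed, and their stack has dimension
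$$\chi(\mathfrak n(1))-\chi(\mathfrak p)=3\operatorname{rk}\mathfrak n-m^2=\tfrac12m(m-3)-3\kappa .$$

The quotient of $Q_0$ by this subsheaf is counted in the same way, or as in Step 1. The extension group is a sum of local groups, whose dimensions are the intersection multiplicities of the supports, and the extension splits at the apparent double points. So the bound of Step 1 for $Q_0$, including the term (a), drops by $3\kappa$.

The total change is $2(2\kappa-t)-3\kappa=\kappa-2t$. This is $-1$ for $\lambda=(m-1,1)$ and $0$ for the other types.

It remains to prove (c) when $\lambda=(3,2)$ and $\ell$ meets a reduced line. Here we must show that $\dim\XX\le23$. If $\NN$ is nontrivial, this follows from \eqref{h}. Otherwise $\NN=\mathfrak r\otimes\OO$, where $\mathfrak r$ is a 7-dimensional algebra of matrices, unique up to conjugacy. As an $\mathfrak r$-module, $\C^6$ is the sum of a trivial one-dimensional module and a uniserial module with 3-dimensional endomorphism algebra. So the centralizer of $\mathfrak r$ has dimension 6. It contains both coefficients of $A$, and therefore $Q_0$, support included, depends on at most $12-6=6$ parameters. Lifting $Y_0$ to $Y$ adds 3, and $B$ adds 14. The total is 23.
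\end{proof}

\begin{proposition}\label{nonred}
$\XX$ is the family of line bundles on double plane cubics in Table \ref{table}.
\end{proposition}

\begin{proof}
Lemma \ref{sigma} gives the following bounds for reducible $Y$, in terms of the degrees of its components:
$$\begin{array}{c|ccccccc}
(e_i)&(1,1)&(2,1)&(1,1,1)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\sigma\le&7&10&9&13&12&11&10+\eta
\end{array}$$
For a line $\sigma=4$, and for a conic $\sigma=8$. Two components that are not coplanar always give an apparent double point.

Let $d\le5$. Then $\sigma-\gamma\le2e+4$, by these bounds and, for the type $(3,1)$, the term (a). So $\dim\XX\le d(d+1)/2+4<4d$, contrary to $\ex(\XX)\ge0$.

Let $d=6$. By Lemma \ref{bound}, a case is excluded once $\sigma-\gamma\le2e+2$. This holds for $e=1$. Observe that $\gamma\ge1$, by (a) or (c), whenever $Y$ is reducible and contains a line of multiplicity at least 3.

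\smallskip\noindent$\mathbf{e=2.}$ For two lines the observation applies. For a conic, (b) gives $\gamma\ge2$.

\smallskip\noindent$\mathbf{e=4.}$ Here $Y$ is not planar. In type $(3,1)$ the line is triple. It has an apparent double point with the cubic, and either a second one or an actual intersection, so $\gamma\ge3$. In type $(2,2)$, the terms (a) and (b) give $\gamma\ge2$. In type $(2,1,1)$ there is a double conic, a triple line, or a double line not coplanar with the conic, so $\gamma\ge1$. For four lines with $\eta=1$, the term (c) applies.

\smallskip\noindent$\mathbf{e=5.}$ Here $Y=\ell\cup D$, with $\ell$ double and $D$ a nonplanar quartic. For five concurrent lines, $\sigma\le13$ and $\gamma\ge1$ by (c). Otherwise, let $q$ be the degree of the projection of $D$ from $\ell$. It is the number of apparent double points on $\ell$, so $\gamma\ge q$. As $\delta(Y_0)=\delta(D_0)+4$, it suffices to show that
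$$\delta(D_0)+q\ge4+\eta .$$
This is clear if $\delta(D_0)\ge5$. If $\delta(D_0)=4$, then $D$ consists of two conics and $\eta=0$, or of a rational cubic and a line and $q\ge1$. If $\delta(D_0)=3$, then $D$ is irreducible and rational, or a smooth plane cubic and a line; in both cases $q\ge1$ and $\eta=0$. Otherwise $D$ is a smooth elliptic quartic, and $\delta(D_0)=2$, $q\ge2$, $\eta=0$.

\smallskip\noindent$\mathbf{e=3.}$ Three lines which are not all double are covered by the observation. For a conic and a fourfold line, either $\gamma\ge2$ by Lemma \ref{bound}, or they are tangent, and then $\sigma\le9$ and $\gamma\ge1$. So all $m_i=2$.

If $Y$ is not planar, either it has an apparent double point, so that $\sigma\le11$ and $\gamma\ge3$, or it consists of three concurrent lines and (c) applies. So $Y$ is a plane cubic, say with $r$ components. If $Q_0$ is not cyclic at a singular point, then $\sigma\le12-r$ and $\gamma\ge4-r$, which is again excluded.

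Hence $Q$ is an extension of a line bundle $M_2$ on $Y$ by a line bundle $M_1$, and $\NN$ is the direct image of $M=M_1\otimes M_2^{-1}$. Since $H^\bullet(Q(-2))=0$, we have $\deg M\le0$. The equation of the plane of $Y$ acts on $Q$ by a section of $M(1)$. This section is nonzero on every component, because $C$ contains no plane quartic. Therefore $h^0(M(1))\le3$, with equality only if $\deg M=0$. Step 1 above gives
$$\dim\XX\le\dim\{Y\}+9+h^0(M(1))\le24 .$$
Equality must hold, so $Y$ is smooth and $\deg M=0$.

The triples $(Y,M_1,M_2)$ form an irreducible stack of dimension 12. On it,
$$\ext^1(M_2,M_1)-\hom(M_2,M_1)=h^0(N_Y\otimes M)=12 .$$
So the extensions form an irreducible family of dimension 24. A general section of $N_Y\otimes M$ vanishes nowhere. The corresponding extension is a line bundle on the double structure defined by $N_Y^\vee\twoheadrightarrow M$, which has genus 1.
\end{proof}

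This finishes the proof of Theorem \ref{class}.

\section{Components of $\LL(5)$ and $\LL(6)$}

For a family $\XX$ of Table \ref{table} with $d\le n\le6$, put $c=n-d$. Let $\CC(\XX,c)\subset\LL(n)$ be the closure of the family of kernels described in Proposition \ref{reduction}. It is nonempty. For $c\le1$ this holds because $F\otimes Q$ is globally generated. For $c\ge2$ the curve is a complete intersection, and it holds by \cite{JMT}. Its dimension is $8n-3+\ex(\XX)$.

By Proposition \ref{reduction} and Theorem \ref{class}, every component whose general point is not locally free is one of the $\CC(\XX,c)$. Conversely, Proposition \ref{tangent} shows that $\CC(\XX,c)$ is a generically smooth component, once we know that $H^1(L^2)=0$ and that $h^0(N_C)$ is the dimension of the family of curves. We check both conditions for general $(C,L)$.

\smallskip\noindent\emph{Smooth curves.} Each connected component has positive genus, so the general $L$ is not a theta characteristic on it, and $H^1(L^2)=0$. Each is also nonspecial or a complete intersection, which gives the value of $h^0(N_C)$.

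\smallskip\noindent\emph{A plane curve $P$ with a line or conic $R$ attached at $p$.} The sheaf $L^2$ is an extension of $L^2|_P$ by a line bundle of degree $-1$ on $R$, so $H^1(L^2)=0$. A section of $N_C$ that smooths the node would give, in the direction normal to the plane, a section of $\OO_P(1)(p)$ with a pole at $p$. There is none, because $\omega_P(-1)$ has a section not vanishing at $p$. Hence $h^0(N_C)=h^0(N_P)+h^0(N_R)-1$, as required.

\smallskip\noindent\emph{Double plane cubics.} The sheaf $L^2$ is an extension of two nontrivial line bundles of degree 0 on $Y$, so $H^1(L^2)=0$. Let $K=\ker(N_Y^\vee\to M)$, of degree $-12$. Then $N_C$ has a filtration with quotients $K^{-1}$, $K^{-1}\otimes M$, $M^{-2}$ and $M^{-1}$. For general $M$ this gives $h^0(N_C)=24$.

\smallskip
Main Theorem \ref{m2} is proved. Table \ref{table} has seven families with $d\le5$ and sixteen with $d\le6$. Adding the closure of $\II(n)$ gives the numbers and dimensions in Main Theorem \ref{m1}.

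\section{Connectedness}

Call an instanton sheaf $E$ \emph{tame} if there is a point $p\in\p3$ such that $H^1(E|_\ell)=0$ for every line $\ell$ through $p$. This is an open condition on the pair $(E,p)$. For $n\ge3$, the \emph{plane component} of $\LL(n)$ is the one attached in \cite{JMT} to plane curves of degree $n$.

\begin{proposition}\label{tame}
For every $n\ge3$, the tame sheaves form a connected open subset of $\LL(n)$. Every component containing a tame sheaf meets the plane component.
\end{proposition}

\begin{proof}
Let $E$ be tame. We may take $p$ general. By the Grauert--M\"ulich theorem, we may then assume that $p=(0:1:0:0)$ and that $E$ is trivial on the line $z=w=0$. By \cite{FJ}, the instanton sheaves trivial on this line are exactly those with a monad \eqref{monad} of the form
$$\alpha=(A-x,\ B-y,\ J)^{t},\qquad\beta=(y-B,\ A-x,\ I).$$
Here $A,B,I,J$ are matrices of linear forms in $z,w$, they satisfy $[A,B]+IJ=0$, and $\beta$ is surjective.

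For a line $\ell$ through $p$, the group $H^1(E|_\ell)$ is the cokernel of $H^0(\beta|_\ell)$. This is the cokernel of $(A-x,\ I)$ at the point $\ell\cap\{y=0\}$. So tameness at $p$ says that $(A-x,\ I)$ is everywhere surjective.

Consequently $(A,tB,I,tJ)$ defines a tame instanton sheaf $E_t$ for every $t\in\C$. For $t\ne0$ it is projectively equivalent to $E$. Components are $PGL_4$-invariant, so $E_0$ lies on every component containing $E$. Finally, the data $(A,0,I,0)$ form an irreducible family of tame sheaves, whose general member lies in the plane component.
\end{proof}

Suppose that $Q$ is a rank 0 instanton whose projection $Q_0$ is generically cyclic and everywhere generated by two elements. Since $Q_0$ is globally generated, two general sections generate it. This means that $(A-x,\ I)$ is surjective, so the kernel of a general map $2\cdot\OO\to Q$ is tame. This applies to line bundles on nodal curves, by general projection. It also applies to line bundles on double plane cubics, where $Q_0$ is an extension of two line bundles on the cubic.

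Hence every component $\CC(\XX,0)$ meets the plane component.

For $c=1$, let $F$ degenerate in $\LL(1)\simeq\p5$ to $F_0=\ker(2\cdot\OO\to\OO_\ell(1))$, with $\ell$ disjoint from $C$. As $H^1(\mathcal Hom(F_0,Q))=0$, every epimorphism $F_0\to Q$ extends over this family. So $\CC(\XX,1)$ contains the kernel of a general map $2\cdot\OO\to Q\oplus\OO_\ell(1)$. This sheaf is tame, and $\CC(\XX,1)$ meets the plane component too.

The plane component and the components with $c\ge2$ come from smooth complete intersections. By \cite[Theorem 23]{JMT}, each of them meets the closure of $\II(n)$ inside $\LL(n)$. Therefore $\LL(5)$ and $\LL(6)$ are connected, and Main Theorem \ref{m1} follows.

\begin{thebibliography}{JMaT}

\bibitem[B]{B} W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\mathbb P_n$}, Math. Ann. 226 (1977).

\bibitem[Br]{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\C\{x,y\}$}, Invent. Math. 41 (1977).

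\bibitem[CL]{CL} P.-H. Chaudouard, G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier 66 (2016).

\bibitem[CTT]{CTT} I. Coand\u a, A. Tikhomirov, G. Trautmann, \emph{Irreducibility and smoothness of the moduli space of mathematical 5-instantons over $\mathbb P_3$}, Internat. J. Math. 14 (2003).

\bibitem[FJ]{FJ} I. Frenkel, M. Jardim, \emph{Complex ADHM equations and sheaves on $\p3$}, J. Algebra 319 (2008).

\bibitem[GJ]{GJ} M. Gargate, M. Jardim, \emph{Singular loci of instanton sheaves on projective space}, Internat. J. Math. 27 (2016).

\bibitem[H78]{H78} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\p3$}, Math. Ann. 238 (1978).

\bibitem[H94]{H94} R. Hartshorne, \emph{The genus of space curves}, Ann. Univ. Ferrara 40 (1994).

\bibitem[HL]{HL} M. Hauzer, A. Langer, \emph{Moduli spaces of framed perverse instantons on $\p3$}, Glasgow Math. J. 53 (2011).

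\bibitem[JMaT]{JMaT} M. Jardim, M. Maican, A. S. Tikhomirov, \emph{Moduli spaces of rank 2 instanton sheaves on the projective space}, Pacific J. Math. 291 (2017); arXiv:1702.06553.

\bibitem[JMT]{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{Two infinite series of moduli spaces of rank 2 sheaves on $\p3$}, Ann. Mat. Pura Appl. 196 (2017); arXiv:1604.01605.

\bibitem[JS]{JS} J. Jelisiejew, K. \v Sivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J. Reine Angew. Math. 788 (2022).

\bibitem[PT]{PT} R. Pandharipande, R. P. Thomas, \emph{Stable pairs and BPS invariants}, J. Amer. Math. Soc. 23 (2010).

\bibitem[S]{S} K. \v Sivic, \emph{On varieties of commuting triples III}, Linear Algebra Appl. 437 (2012).

\bibitem[T]{T} A. S. Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with even $c_2$ on projective space}, Izv. Math. 77 (2013).

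\end{thebibliography}

\end{document}
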